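\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Eo}{E^{\circ}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[A Hopf theorem for real and complex indices]
{A Hopf theorem for real and complex indices of vector fields on isolated complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S65; Secondary 14B07, 14P15, 58K45.}
\keywords{index, vector field, homotopy, finite map germ, isolated singularity.}

\begin{abstract}
The indices of an analytic vector field on an isolated complete intersection singularity do not change in a deformation in which no complex zero leaves the origin. We prove a stable converse in every dimension $n\geq 2$. Two vector fields which vanish to sufficiently high order have the same indices if and only if, after suspension by high powers of new variables, they can be joined by such a deformation. This holds over $\CC$ and over $\RR$. We prove the same for all finite map germs, with powers of the components in place of a suspension. In particular, the rank and the signature of the Eisenbud-Levine form classify real finite germs up to deformation and odd powers. Examples show that the powers cannot be omitted.
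\end{abstract}

\maketitle

\section{Introduction}
\subsection{Classical results}
Let $n\geq 2$. By a theorem of Hopf \cite{ho}, two continuous vector fields on $(\RR^n,0)$ with an isolated zero can be deformed into each other without creating zeros exactly when they have the same index. For analytic fields there are two indices, and both can be computed algebraically. For a finite holomorphic germ $f\colon(\CC^n,0)\to(\CC^n,0)$ put $Q_f:=\OO_{\CC^n,0}/(f_1,\dots,f_n)$.

\begin{thm}[\cite{agv,el,kh}]
The complex index of $f$ is $\dim_{\CC}Q_f$. If $f$ is real, then its real index is the signature of the residue pairing on the real part of $Q_f$.
\end{thm}

Thus the isometry class of this pairing, the Eisenbud-Levine form, records exactly the two indices. We ask whether they classify analytic zeros as the index classifies continuous ones.

\begin{defn}
A \emph{homotopy} of holomorphic germs of maps or vector fields is a continuous path, in a finite dimensional space of such germs, whose members all have the origin as their only complex zero in one fixed neighbourhood. Its ends are called homotopic, written $\simeq$. The homotopy is \emph{real} if all its members are real.
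\end{defn}

For finite maps the condition says that the multiplicity at the origin is constant. It is a strong condition, since a general perturbation splits a multiple zero into simple ones. In the plane, the irreducibility of the punctual Hilbert scheme gives the following answer.

\begin{thm}[Brian\c{c}on \cite{br}]
Finite germs $(\CC^2,0)\to(\CC^2,0)$ with the same complex index are homotopic.
\end{thm}

In three or more variables the space of germs of given index is in general reducible, see \cite{gr}, so this argument is not available.

\subsection{Vector fields on complete intersections}
Let $(V,0)$ be an isolated complete intersection singularity (ICIS) of dimension $n\geq 2$, possibly smooth. Let $\mm$ be its maximal ideal and $\Theta$ its module of holomorphic vector fields. A field $X\in\Theta$ with isolated zero has a GSV index \cite{gsv}, which we denote by $\ind_{\CC}X$.

Suppose that $V$ and $X$ are real. Between two small spheres choose a continuous field on $V^{\RR}$ with finitely many zeros, equal to $X$ on the outer sphere and radial on the inner one. Adding up the indices of these zeros gives an integer for each component of the real link. We call the resulting tuple $\ind_{\RR}X$. It determines the real GSV index of \cite{asv}.

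Much work has gone into computing these indices. There are signature formulas by G\'omez-Mont and Marde\v{s}i\'c \cite{gm} for hypersurfaces, and dimension and signature formulas by Klehn \cite{kl} for curves. Formulas for every ICIS are given in \cite{beg} in the complex case and in \cite{he} in the real case. We show that stably there are no further invariants to compute. Let $k$ be the minimal number of generators of $\Theta$, and define the suspension
\[
X_M:=X+\sum_{j=1}^k z_j^M\frac{\partial}{\partial z_j}\qquad\text{on }(V\times\CC^k,0).
\]

\begin{thm}\label{main1}
Let $X,X'\in\mm\Theta$ have an isolated zero. Then $\ind_{\CC}X=\ind_{\CC}X'$ if and only if $X_M\simeq X'_M$ for all sufficiently large $M$.
\end{thm}

\begin{thm}\label{main2}
Let $V$ be real and let $X,X'\in\mm\Theta$ be real with an isolated complex zero. Then
\[
\ind_{\CC}X=\ind_{\CC}X'\quad\text{and}\quad\ind_{\RR}X=\ind_{\RR}X'
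\]
if and only if $X_M$ and $X'_M$ are joined by a real homotopy for all sufficiently large odd $M$.
\end{thm}

If $V$ is smooth, $\mm\Theta$ contains every field with a zero at the origin. In general it contains all fields of sufficiently high order, by the Artin-Rees Lemma.

For finite maps $f\colon(V,0)\to(\CC^n,0)$ no new variables and no hypothesis on the order are needed. Put $\ind_{\CC}f:=\dim_{\CC}\OO_{V,0}/(f)$. In the real case let $\ind_{\RR}f$ be the tuple of the degrees of $f/\|f\|$ on the components of the real link. Write $f^{[M]}:=(f_1^M,\dots,f_n^M)$.

\begin{thm}\label{main3}
Let $f,g\colon(V,0)\to(\CC^n,0)$ be finite.
\begin{itemize}
\item[(i)] $\ind_{\CC}f=\ind_{\CC}g$ if and only if $f^{[M]}\simeq g^{[M]}$ for all large $M$.
\item[(ii)] If $V,f,g$ are real, then both indices agree if and only if $f^{[M]}$ and $g^{[M]}$ are joined by a real homotopy for all large odd $M$.
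\end{itemize}
\end{thm}

For smooth $V$, part (ii) is a converse to the Eisenbud-Levine Theorem: two germs have isometric forms exactly when their high odd powers are homotopic over $\RR$. Both parts are false for $M=1$ in every dimension $n\geq 2$, see Section \ref{examples}.

The proof uses complete intersection curves. After passing to powers, all components but the last can be made to cut out a curve which moves in a very ample system on a resolution. When two branches of this curve collide, zeros of the last component can pass from one to the other without leaving the origin.

\section{Curves on a modification}
All three theorems will be deduced from a relative statement. Throughout, ``the real case'' means that all data, choices and homotopies are invariant under complex conjugation $\sigma$.

\subsection{The relative statement}
Let $(W,0)$ be a reduced germ of pure dimension $d\geq 2$. In this section $\mm$ is its maximal ideal. Let $G\ni 0$ be an analytic subgerm such that $W\setminus G$ is smooth and its closure $W_1$ is one irreducible component of $W$. The degree $\deg f$ of a finite germ $f\colon(W,0)\to(\CC^d,0)$ is the number of points in a general fibre. By conservation of number, a path of finite germs is a homotopy if and only if its degree is constant.

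In the real case we assume $W^{\RR}\setminus G$ to be oriented. Let $\Omega$ be one of its components at $0$, and let $f=g$ on $G$. Glue two copies of the link of $\overline{\Omega}$ along $G$. Then $f$ and $g$ define a map from this cycle to $S^{d-1}$, whose degree we call $\delta_{\Omega}(f,g)$. For general small $\omega\in\RR^d$, it is the signed number of solutions of $f=\omega$ in $\Omega$ minus that of $g=\omega$. It is invariant under pairs of homotopies which agree on $G$.

\begin{thm}\label{rel}
Let $f,g\colon(W,0)\to(\CC^d,0)$ be finite, with $f=g$ on $G$ and $\deg f=\deg g$. Then $f^{[M]}\simeq g^{[M]}$ for all large $M$. In the real case, if moreover all $\delta_{\Omega}(f,g)$ vanish, there is a real homotopy for all large odd $M$.
\end{thm}

We first construct a suitable model.

\begin{lemma}\label{model}
There are a blow-up $\pi\colon Y\to W$ of an $\mm$-primary ideal $J_0$, with reduced exceptional set $E$, and a Zariski open set $\Eo\subset E$, with complement $\partial$, such that the following holds.
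\begin{itemize}
\item[(i)] $Y$ is smooth along $\Eo$ and at the generic points of $E$. The divisor $\Eo$ is connected and has simple normal crossings.
\item[(ii)] The ideals $(f)\OO_Y$ and $(g)\OO_Y$ are invertible, and $\|f-g\|/\|f\|$ tends to $0$ at $\partial$.
\item[(iii)] In the real case, the components of $\Eo$ through a real point are real. Let $\Lambda$ be the topological $(d-1)$-manifold of pairs consisting of a real point of $\Eo$ and a local component of $Y^{\RR}\setminus E$ at this point. Then the components of $\Lambda$ correspond bijectively to the components $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
By Hironaka's theorem there is a resolution $\tilde Y\to W_1$ which is the blow-up of an ideal $\mathfrak a\subset\OO_{W,0}$ with zero set $G$. We may assume that $\mm,(f),(g)$ become invertible and that the preimage of $G$ is a simple normal crossing divisor $\tilde E+\tilde G$, where $\tilde E$ is the preimage of $0$. After blowing up its strata in order of increasing dimension, distinct conjugate components are disjoint. As $W_1$ is irreducible, $\tilde E$ is connected. Because the crossings are normal, so is $\Eo:=\tilde E\setminus\tilde G$.

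Choose $N$ with $\mm^N\OO\subset\mathfrak a\OO$ on $\tilde Y\setminus\tilde G$, and put $J_1:=(\mathfrak a+\mm^N)(f)(g)$. Let $Y$ be the Proj of the algebra of integral closures $\bigoplus_m\overline{J_1^m}$. It is the blow-up of $J_0:=\overline{J_1^m}$ for suitable $m$. It is normal, hence smooth, at the generic points of $E$. The open set of $Y$ where $\mathfrak a$ generates $\mathfrak a+\mm^N$ maps to $\tilde Y$, and $\tilde Y\setminus\tilde G$ maps to this open set. These maps identify $\tilde Y\setminus\tilde G$ with an open subset of $Y$. This proves (i).

At a point of $\tilde E\cap\tilde G$, the ideals $(f)$ and $(g)$ are generated by monomials in the equations of $\tilde E$. Restricting to a component of $\tilde G$, where $f=g$, we see that the monomials agree. Hence $\|f-g\|/\|f\|$ tends to $0$ at this point. A sequence in $W\setminus G$ which tends to $\partial$ in $Y$ can accumulate in $\tilde Y$ only on $\tilde E\cap\tilde G$. This proves (ii).

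Cut $\tilde Y^{\RR}$ along $\tilde E+\tilde G$. The result is a manifold with corners whose interior is $W^{\RR}\setminus G$. Its part over $\tilde E$ is a compact manifold with boundary whose interior is $\Lambda$. This gives (iii).
\end{proof}

\subsection{Passing to powers}
Put $J:=J_0\cdot(f)\cdot(g)$. Then $Y$ is also the blow-up of $J$. Let $r$ be the degree of $E$ with respect to the ample bundle $J\OO_Y$, and put $s:=2r+7$. We write $H^i(Y,\cdot)$ for the stalk of $R^i\pi_*$ at $0$. By Serre's theorems we can fix an odd number $c>1$ such that $L:=J^c\OO_Y$ has the following properties.
\begin{itemize}
\item[(L1)] $H^0(Y,L^m)=J^{cm}$ and $H^i(Y,L^m)=0$ for all $i,m\geq 1$.
\item[(L2)] The sections of $L$ vanishing on $\partial$ realize arbitrary $3$-jets at any $s$ points of $\Eo$.
\end{itemize}
For $h=(h_1,\dots,h_{d-1})$ with $h_i\in J^c$, let $C_h\subset Y$ be the zero scheme of the $h_i$, regarded as sections of $L$.

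\begin{lemma}\label{powers}
For all large $M$ there are tuples $h^f,h^g$ with entries in $J^c$, and elements $\psi^f,\psi^g\in J^{2dc}$, with the following properties.
\begin{itemize}
\item[(i)] $f^{[M]}\simeq(h^f,\psi^f)$ and $g^{[M]}\simeq(h^g,\psi^g)$, by homotopies which agree on $G$.
\item[(ii)] The curves $C_{h^f}$ and $C_{h^g}$ meet $E$ transversally, at smooth points of $Y$ and of $E$. These points lie outside $\partial\cap\overline{\Eo}$ and outside the closure of $(G\cap W_1)\setminus\{0\}$. In the real case at most $r$ of them are real on each curve.
\item[(iii)] $h^f=h^g$ on $\partial$, as sections. If $p\in C_{h^f}\cap\partial$ and $t$ is an equation of $E$ at $p$, then $\psi^f|_{C_{h^f}}$ and $\psi^g|_{C_{h^g}}$ have the same leading term $\lambda_pt^{m_p}$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply to $f$ and $g$ the same general linear map close to the identity. This changes $f^{[M]}$ and $g^{[M]}$ by homotopies. For $1\leq i<d$ choose general linear forms $\ell_i$ on $\CC^d$ and general elements $v_i\in J_0$, $u_i\in J^{c-1}$. In the real case take $u_i$ close to the sum of the squares of real generators of $J^{(c-1)/2}$, so that as a section it has no real zero on $E$. Put $\psi^f:=f_d^M$, $\psi^g:=g_d^M$ and
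\[
h^f_i:=f_i^M+u_iv_i\,\ell_i(g)\,f_{i+1},\qquad h^g_i:=g_i^M+u_iv_i\,\ell_i(f)\,g_{i+1},
\]
where $M$ is so large that $\mm^M\subset J^{2dc}$.

Multiply the second summands by $\tau\in[0,1]$. Solving the equations from the last to the first shows that the zero sets stay those of $f$ and $g$. This proves (i).

As a section of $L$, the term $f_i^M$ vanishes on $E$. So $h_i^f|_E$ is a product of four general members of base point free systems. By Bertini's theorem the common zeros are transversal and avoid any given subvariety of $E$ of dimension at most $d-2$. At each of them exactly one factor of each product vanishes. The real ones are common zeros of the sections $v_i\ell_i(g)f_{i+1}$ of $J\OO_Y$, so there are at most $r$ of them. The same applies to $g$, which proves (ii).

The equality on $\partial$ follows from Lemma \ref{model}(ii). Near $p$, the same lemma shows that $f$ and $g$ generate the same invertible ideal and have the same value at $p$ as sections of it. Let $j$ be maximal with $f_j(p)\neq 0$ in this sense. Then $f_j$ and $g_j$ have the same leading term on the two curves. For $i\geq j$ the vanishing factor is $f_{i+1}$, so $u_iv_i\ell_i(g)$ and $u_iv_i\ell_i(f)$ also have the same leading term. On $C_{h^f}$ we have $f_{i+1}=-f_i^M/(u_iv_i\ell_i(g))$, and similarly on $C_{h^g}$. Induction on $i$ gives (iii).
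\end{proof}

\subsection{Admissible curves}
Fix such an $M$. From now on all tuples $h$ agree with $h^f$ on $\partial$. They are taken from a finite dimensional affine space which contains $h^f$ and $h^g$ and is large enough for (L2). By Lemma \ref{powers}(ii), the finite set $C_h\cap\partial$ does not depend on $h$, and $C_h$ is transversal to $E$ there.

We call $h$ \emph{admissible} if $C_h\cap E$ is finite and $dh$ has rank $d-1$ at each of its points. This is an open condition.

\begin{lemma}\label{bertini}
Let $\Sigma\subset\Eo$ have fewer than $s$ points. At each $p\in\Sigma$ require either that $h(p)=0$, or that $h$ has a prescribed $1$-jet or $3$-jet of value $0$ and rank $d-1$. In the resulting affine space the non-admissible tuples have codimension at least $2$.
\end{lemma}

\begin{proof}
We count conditions using (L2). A zero of rank less than $d-1$ at a point $p\in\Eo\setminus\Sigma$ imposes $(d-1)+2$ conditions, and $p$ varies in dimension $d-1$. At a point of $\Sigma$ it imposes two conditions or is impossible.

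Choose a hyperplane section of the projective variety $E$ which has dimension $d-2$ and avoids $\Sigma$. If $C_h\cap E$ is infinite, it contains an irreducible complete curve. This curve lies in a component $E_i$ of $\Eo$ and meets the hyperplane section in some point $p$. Then $h(p)=0$ and $\det(dh|_{T_pE_i})=0$. These are $d$ conditions, and $p$ varies in dimension $d-2$.
\end{proof}

For conditions invariant under $\sigma$, the same bound holds in the space of real tuples.

In the real case, an \emph{oriented set} is a finite set $S$ of real smooth points of $\Eo$, together with an \emph{orientation class} at each $p\in S$. By this we mean one of the two components of the space of real isomorphisms $T_pE\to L_p^{\oplus(d-1)}$. An admissible $h$ is \emph{adapted} to $S$ if it vanishes on $S$ and each $dh|_{T_pE}$ lies in the given class. In the complex case we take $S=\emptyset$. We always assume $|S|\leq s-5$.

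The orientation classes define a connected open subset of the affine space of tuples vanishing on $S$. So by Lemma \ref{bertini} the adapted tuples form a non-empty path connected set. This remains true if they are required to vanish at one or two further points of $\Eo\setminus S$.

\begin{lemma}\label{move}
Let $q\in\Eo\setminus S$, with $q\neq\sigma q$ in the real case. Let $\HH$ be the set of adapted tuples vanishing at $q$. For $h_0\in\HH$ and $p_0\in(C_{h_0}\cap\Eo)\setminus S$ there is a path $(h_\tau,p_\tau)$ with $h_\tau\in\HH$, $p_\tau\in C_{h_\tau}\cap\Eo$ and $p_1=q$.
\end{lemma}

\begin{proof}
Choose a piecewise analytic path $p(\tau)$ from $p_0$ to $q$ in the connected set $\Eo\setminus S$. Each $\HH_\tau:=\{h\in\HH: h(p(\tau))=0\}$ is non-empty and path connected. It therefore suffices to find a continuous family of elements of $\HH_\tau$ on each one-sided neighbourhood of a given $\tau_0$.

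Let $R_\tau$ consist of $q$, $p(\tau)$ and, in the real case, their conjugates. As $\tau$ tends to $\tau_0$ from one side, $R_\tau$ converges to a finite subscheme $R$. Its components have length at most $2$. Prescribing suitable $1$-jets in Lemma \ref{bertini}, we find $h\in\HH$ which vanishes on $R$. By (L2), the tuples vanishing on $S\cup R_\tau$, respectively on $S\cup R$, form a continuous family of affine spaces of constant dimension. So $h$ extends to nearby $\tau$, and the remaining conditions are open.
\end{proof}

\subsection{Weights}
A \emph{weight} $\gamma$ on an admissible $h$ consists of a non-zero germ $\gamma_p$ of a section of $L^{2d}|_{C_h}$ at each $p\in C_h\cap\Eo$. At the points of $C_h\cap\partial$ we always let $\gamma_p$ be the function $\lambda_pt^{m_p}$ of Lemma \ref{powers}, regarded as a section of $L^{2d}$. An element $\psi\in J^{2dc}$ \emph{represents} $\gamma$ if the function $\psi/\gamma_p$ on $C_h$ has the value $1$ at every $p\in C_h\cap E$.

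\begin{lemma}\label{weights}
Every weight has a representative $\psi$. The germ $(h,\psi)$ is finite, and
\[
\deg(h,\psi)=e+\sum_{p\in C_h\cap\Eo}\ord_p\gamma_p
\]
with a constant $e$ independent of $h$ and $\gamma$. Its homotopy class $[h,\gamma]$ does not depend on $\psi$.
\end{lemma}

\begin{proof}
The Koszul complex of $h$ resolves $L^{2d}|_{C_h}$ by sums of copies of $L^{2d-j}$ with $0\leq j<d$. By (L1), $J^{2dc}$ therefore maps onto the direct sum of the stalks of $L^{2d}|_{C_h}$ at the points of $C_h\cap E$. In the real case we average over $\sigma$.

Counting the solutions of $h=0$, $\psi=\varepsilon$ shows that the degree is the sum of the orders of the function $\psi$ on the branches of $C_h$. This is the stated formula, where $e$ is the sum of the orders of the sections $\gamma_p$ on $\partial$ plus $2d$ times the intersection number of $C_h$ with the divisor of the ideal $L$. The representatives form a convex set, so they are all homotopic.
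\end{proof}

\begin{lemma}\label{cont}
Let $h_\tau$ be a continuous family of admissible tuples. On a neighbourhood of each $p\in C_{h_0}\cap\Eo$ let $\Gamma_\tau$ be a continuous family of holomorphic sections of $L^{2d}$ without zeros on $C_{h_\tau}\setminus E$. Let $\gamma_\tau$ be the induced weights. Then $[h_\tau,\gamma_\tau]$ is constant for $\tau$ near $0$.
\end{lemma}

\begin{proof}
Near each point of $C_{h_0}\cap E$ the curves are graphs over a disc. By the argument principle the total order $m$ of $\gamma_\tau$ on $C_{h_\tau}\cap E$ is constant. Let $T_\tau\subset C_{h_\tau}$ be the finite scheme defined by the ideal $L^{m+1}$. On each disc it is given by a monic polynomial of constant degree with continuous coefficients. Hence the spaces $H^0(T_\tau,L^{2d})$ form a continuous vector bundle.

Choose a subspace of $J^{2dc}$ which maps isomorphically to the fibre at $\tau=0$, and hence to the nearby fibres. The preimage $\psi_\tau$ of $\gamma_\tau$ depends continuously on $\tau$ and represents $\gamma_\tau$. By Lemma \ref{weights} the degree of $(h_\tau,\psi_\tau)$ is constant.
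\end{proof}

In particular, $[h,\gamma]$ depends only on $h$, on the divisor of $\gamma$ and, in the real case, on the signs of $\gamma$ on the real half-branches. These signs are those of a representative, regarded as a function. In local formulas we use the $2d$-th power of a generator of $L$ as a frame. At real points we take the generator real, so that the frame is positive on $Y^{\RR}\setminus E$.

\section{Moving zeros between branches}
We now prove Theorem \ref{rel}. The roots of a monic polynomial which depends continuously on a real parameter can be numbered continuously. So along a path $h_\tau$ of admissible tuples, every effective divisor $B=\sum p_j$ supported on $C_{h_0}\cap\Eo$ extends to a continuous family $B_\tau=\sum p_j(\tau)$ supported on $C_{h_\tau}\cap\Eo$. We say that $B$ is \emph{dragged} along.

\subsection{The complex situation}
Write $[h,B]$ for the class of a weight with divisor $B$ on $C_h\cap\Eo$.

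\begin{prop}\label{complex}
The class $[h,B]$ depends only on $b:=\deg B$.
\end{prop}

\begin{proof}
Dragging does not change the class. Indeed, if $x$ is a local function which restricts to a coordinate on the curves, Lemma \ref{cont} applies to $\Gamma_\tau=\prod(x-x(p_j(\tau)))$, where the product runs over the nearby points.

Fix $q\in\Eo$ and move $h$ into the set $\HH$ of Lemma \ref{move}. Apply that lemma to the points of $B$ one after the other. Each time the chosen point follows $p_\tau$, the points already at $q$ stay there, and the others are dragged. We arrive at $[h',bq]$ with $h'\in\HH$. This class does not depend on $h'$, because $\HH$ is path connected.
\end{proof}

By Lemma \ref{powers}, the classes of $f^{[M]}$ and $g^{[M]}$ have the form $[h^f,B^f]$ and $[h^g,B^g]$. Both have degree $M^d\deg f$, so $\deg B^f=\deg B^g$ by Lemma \ref{weights}. This proves Theorem \ref{rel} in the complex case.

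\subsection{The real analytic situation}
A \emph{configuration} $P$ is an oriented set $S$ in which, at each point, one or both sides of $E^{\RR}$ are \emph{marked}. The marks are points of $\Lambda$.

If $h$ is adapted to $S$, then each marked side contains a half-branch of $C_h$. The \emph{sign} of the mark is the sign of $dh_1\wedge\dots\wedge dh_{d-1}\wedge(-d|t|)$ along this half-branch, with respect to the orientation of $W^{\RR}\setminus G$. Here $t$ is a real equation of $E$. The sign depends only on the side and the orientation class, and changes with the class.

Let $h$ be adapted and let $B$ be an effective divisor supported on $C_h\cap\Eo$. We write $[h,P,B]$ for the real homotopy class of a weight which has the divisor
\[
B+\sigma B+\sum_{p\text{ marked once}}p
\]
and which, among the half-branches ending on $\Eo$, is negative exactly on the marked ones. Dragging $B$ along a path of adapted tuples preserves this class. Near $S$ the divisor does not move. Near any other real point we use $\prod(x-x(p_j))(x-\overline{x(p_j)})$ with a real coordinate $x$, which is non-negative on the real curve.

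To change $P$ we use local models. Let $p_0\in\Eo\setminus S$ be real, with real coordinates $(x,y,w_1,\dots,w_{d-2})$ and a real frame of $L$. For small real $a$ consider
\[
\eta_a:=(\pm(y-\theta_a(x)),\,w_1,\dots,w_{d-2}),
\]
where either $E=\{xy=0\}$ and $\theta_a=x-a$, or $E=\{y=0\}$ and $\theta_a$ is $x^2-a$ or $\pm(x^3-ax)$.

\begin{lemma}\label{local}
There is a continuous family $h_a$ of tuples adapted to $S$ such that $h_0$ has the $3$-jet of $\eta_0$ at $p_0$ and, near $p_0$, the scheme $C_{h_a}\cap E$ equals $R_a:=\{\eta_a=0\}\cap E$.
\end{lemma}

\begin{proof}
Lemma \ref{bertini} gives $h_0$. The $R_a$ form a flat family of length at most $3$, so the equality for $a=0$ follows from Nakayama's Lemma. As in Lemma \ref{move}, $h_0$ extends to a family vanishing on $S\cup R_a$. By conservation of number $C_{h_a}\cap E$ is no larger than $R_a$ near $p_0$.
\end{proof}

Near $p_0$ these curves are graphs over the $x$-axis. The two real arcs to the left and to the right of $R_a$ will be called the \emph{outer} arcs. Their sides and signs can be read off at a fixed small $x\neq 0$. So they do not depend on $a$, and they are those of the model.

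\begin{lemma}\label{realB}
The class $[h,P,B]$ depends only on $P$ and $\deg B$.
\end{lemma}

\begin{proof}
For divisors disjoint from $S$ the proof of Proposition \ref{complex} applies, with a non-real point $q$. Dragged points never reach $S$, because the intersection is transversal there.

Suppose $B$ contains $p\in S$ with multiplicity $j$. Apply Lemma \ref{local} to $S\setminus\{p\}$, with $p_0=p$ and $\theta_a=x^3-ax$. Choose the sign in $\eta_a$ so that $h_a$ is adapted to $S$ for $a<0$, and drag $B$ to such an $h_a$. Near $p$ the weight can be taken to be $\gamma^0x^{2j}(x^2-a)^l$, with $\gamma^0\in\{-1,x,-x\}$ and $l\geq 0$. For $a\leq 0$ both this family and $\gamma^0(x^2-a)^{j+l}$ satisfy Lemma \ref{cont}, and they agree at $a=0$. This replaces $jp$ by $j$ times a non-real point. We repeat this for the other points of $S$.
\end{proof}

We may therefore write $[P]_\mu$ for this class, where $\mu$ is its degree. If $\mu\geq e+s$, it is defined whenever $\mu-e$ has the parity of the number of marks.

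\begin{lemma}\label{moves}
Let $\mu\geq e+s$. As long as there are at most $s-5$ marks, the following operations and their inverses preserve $[P]_\mu$.
\begin{itemize}
\item[(a)] Moving the points of $S$ in the smooth real locus of $\Eo$ without collisions.
\item[(b)] Moving a single mark, with its sign, across a point of $\Lambda$ over a double point of $\Eo$.
\item[(c)] Cancelling two neighbouring single marks with opposite signs on the same side.
\item[(d)] Splitting a point marked twice into two neighbouring points marked once, on opposite sides, in either order. Both inherit its orientation class.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), an adapted tuple can follow a small motion of $S$ by (L2), and Lemma \ref{cont} applies. In the other cases we use Lemmas \ref{local} and \ref{cont} with the following weights near $p_0$, multiplied by an equation of $B+\sigma B$ for a dragged divisor $B$.

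(b) Take $\theta_a=x-a$ and the weight $\max(0,a)-x$. It is negative only on the right outer arc, which lies in the quadrant $x,y>0$. This arc ends on $\{y=0\}$ for $a>0$ and on $\{x=0\}$ for $a<0$.

(c) Take $\theta_a=x^2-a$ and the weight $a-x^2$. For $a>0$ it is negative exactly on the two outer arcs. They lie in $y>0$, and their signs are opposite because they leave $E$ in opposite $x$-directions. For $a<0$ the scheme $R_a$ consists of two conjugate points, so there is no mark.

(d) Take $\theta_a=\pm(x^3-ax)$ and the weight $a-x^2$. For $a<0$ the only real point of $R_a$ is $x=0$, and it is marked twice. For $a>0$ the marks are at $x=\pm\sqrt a$, on opposite sides. The sign of $\theta_a$ determines their order.

In each case the sign in $\eta_a$ provides both orientation classes.
\end{proof}

\begin{prop}\label{real}
Let $P$ and $P'$ have at most $s-7$ marks, and the same sum of signs on each component of $\Lambda$. Then $[P]_\mu=[P']_\mu$ for all $\mu\geq e+s$ of the appropriate parity.
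\end{prop}

\begin{proof}
By (d) we may assume that all points are marked once. By (a) and (b) a mark can be moved along any general path in $\Lambda$ which avoids the other marks, unless it has to pass a mark on the opposite side of $E^{\RR}$. For $d\geq 3$ a general path does not do so.

Let $d=2$, and let a mark $\alpha$ lie just to the left of a mark $\beta$ on the opposite side. If their orientation classes agree, two applications of (d) exchange them. Otherwise use (c) to create two marks $\beta',\beta''$ to the left of $\alpha$, on the side of $\beta$, such that $\beta''$ is next to $\alpha$ and has its class. Exchange $\beta''$ with $\alpha$ and cancel it against $\beta$. Then $\beta'$ replaces $\beta$, and lies to the left of $\alpha$. This uses two additional marks.

If both signs occur on a component of $\Lambda$, then two marks of opposite sign are joined by a path avoiding the others, and we cancel them. In the end each component carries marks of one sign only, and equally many for $P$ and $P'$. These can be moved into each other.
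\end{proof}

\begin{proof}[Proof of Theorem \ref{rel} in the real case]
Mark those real half-branches of $C_{h^f}$ which end on $\Eo$ and on which $\psi^f<0$. By Lemma \ref{powers} this gives a configuration $P^f$ with at most $2r=s-7$ marks, and $f^{[M]}$ has the class $[P^f]_\mu$ with $\mu=M^d\deg f$. Define $P^g$ in the same way.

The number $\mu-e$ is the total order of the section $f_d^M$ of $L^{2d}$ on $C_{h^f}\cap\Eo$. This set is non-empty, since $L$ is ample and the curve avoids $\partial\cap\overline{\Eo}$. As $c$ does not depend on $M$, we have $\mu\geq e+s$ for large $M$.

For odd $M$ the map $w\mapsto w^{[M]}$ is linearly homotopic to the identity on $\RR^d\setminus\{0\}$. Together with Lemma \ref{powers}(i), this shows that $\delta_\Omega$ vanishes for the pair $(h^f,\psi^f)$, $(h^g,\psi^g)$. We compute it at the value $(0,\dots,0,-\varepsilon)$. This is allowed because the two curves avoid $(G\cap W_1)\setminus\{0\}$. Each half-branch in $\Omega$ on which the last component is negative contributes its sign. The contributions of the half-branches ending on $\partial$ cancel, by Lemma \ref{powers}(ii) and (iii). By Lemma \ref{model}(iii), $P^f$ and $P^g$ therefore have the same sum of signs on each component of $\Lambda$. Proposition \ref{real} finishes the proof.
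\end{proof}

\section{Classification by the indices}
\subsection{Proof of Theorem \ref{main3}}
Homotopies preserve $\ind_{\CC}$, and real homotopies also preserve $\ind_{\RR}$. We have $\ind_{\CC}f^{[M]}=M^n\ind_{\CC}f$, and $\ind_{\RR}f^{[M]}=\ind_{\RR}f$ for odd $M$. This gives one direction. For the other, note that $\ind_{\CC}f=\deg f$ because $V$ is Cohen-Macaulay, and apply Theorem \ref{rel} with $W=V$ and $G=\{0\}$. The germ $V$ is normal, hence irreducible, and $V^{\RR}\setminus\{0\}$ is oriented by its equations. \qed

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}
The GSV index differs from the radial index by a constant depending only on $V$, see \cite{bss}. The radial index is the fixed point index of the flow for a small negative time. Likewise, each entry of $\ind_{\RR}X$, increased by $1$, is this fixed point index on the cone over the corresponding component of the real link. The fixed point index is homotopy invariant and multiplicative \cite{do}. Suspension multiplies it by $M^k$ in the complex case, and leaves it unchanged in the real case when $M$ is odd. So homotopic suspensions force equal indices.

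Conversely, assume that the indices agree. Choose generators $\xi_1,\dots,\xi_k$ of $\Theta$. They span the tangent spaces of $V\setminus\{0\}$. Write $X=\sum a_j\xi_j$ and $X'=\sum a'_j\xi_j$ with $a_j,a_j'\in\mm$. Put
\[
\Xi:=\sum_j z_j\xi_j,\qquad W:=\{\Xi=0\}\subset V\times\CC^k,\qquad G:=W\cap(\{0\}\times\CC^k),
\]
with the reduced structures. Then $W\setminus G$ is a vector bundle of rank $k-n$ over $V\setminus\{0\}$. So its closure $W_1$ is an irreducible germ of dimension $k$, and the components $\Omega$ correspond to those of the real link of $V$. If $V$ is smooth, then $W=W_1$. Otherwise all $\xi_j$ vanish at $0$ and $G=\{0\}\times\CC^k$. In both cases $W$ has pure dimension $k\geq 2$. The germs
\[
f:=z-a(x),\qquad g:=z-a'(x)
\]
are finite on $W$, because $X$ and $X'$ have an isolated zero, and they agree on $G$.

Let $\omega$ be small and general. The solutions of $f=\omega$ in $W\setminus G$ correspond to the zeros of $X^\omega:=X+\sum\omega_j\xi_j$ in $V\setminus\{0\}$, and these zeros are simple. In the real case we orient $W^{\RR}\setminus G$ as the transversal zero set of $\Xi$. Then the sign of a solution is the index of the corresponding zero.

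Since $(0,\omega)\notin W_1$, the segment from $X^\omega$ to $X'^{\,\omega}$ has no zeros in a small punctured neighbourhood of $0$. So these two fields have the same indices at the origin. By conservation of the index,
\[
\deg f-\deg g=\ind_{\CC}X-\ind_{\CC}X'=0.
\]
In the real case the numbers $\delta_\Omega(f,g)$ are likewise the entries of $\ind_{\RR}X-\ind_{\RR}X'$, and so they vanish.

Theorem \ref{rel} gives a homotopy $\varphi_\tau$ from $f^{[M]}$ to $g^{[M]}$ on $W$. Lift it to a path of germs on $V\times\CC^k$ with the ends $(z-a)^{[M]}$ and $(z-a')^{[M]}$. Then $\Xi+\sum\varphi_{\tau,j}\,\partial/\partial z_j$ is a homotopy of vector fields. Its initial point is joined to $X_M$ by the two homotopies
\[
\sum_j(z_j+\tau a_j)\xi_j+\sum_j\bigl(z_j-(1-\tau)a_j\bigr)^M\frac{\partial}{\partial z_j}
\qquad\text{and}\qquad X_M+(1-\tau)\,\Xi .
\]
In both, the vanishing of the $z$-components reduces the remaining component to $X$, so the origin is the only zero. In the same way the end point is joined to $X'_M$. \qed

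\subsection{Examples and remarks}\label{examples}
The powers in Theorem \ref{main3} are necessary.

\begin{prop}
Let $n\geq 2$.
\begin{itemize}
\item[(i)] On $V=\{xy=z_1^4+\dots+z_{n-1}^4\}$ the germs $(z,x+y^2)$ and $(z,x^2+y)$ have complex index $3$, but are not homotopic.
\item[(ii)] On $\RR^n$, with coordinates $x,y,z_1,\dots,z_{n-2}$, the germs $(x^2-y^6,xy,z)$ and $(x^4-y^4,xy,z)$ have complex index $8$ and real index $2$, but no real homotopy joins them.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $\phi$ be the equation of $V$, let $F$ be any germ of index $3$, and put $I:=(\phi,F)\subset\OO_{\CC^{n+1},0}$. A complete intersection of embedding dimension $m$ has length at least $2^m$. So the quotient is $\CC[t]/(t^3)$, and $\mm^3\subset I$ for the maximal ideal $\mm$ of $\OO_{\CC^{n+1},0}$. Hence $xy\in I$, and $dx$ or $dy$ vanishes on the Zariski tangent line of the quotient. If both did, then $\phi\in(I+\mm^2)^2\subset\mm I$. This is impossible, since $I$ needs $n+1$ generators. The tangent line varies continuously in a homotopy, so it is always the same one of the two forms that vanishes. This distinguishes the given germs.

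(ii) Let $F$ be any real germ with these indices. Its corank is at most $3$. Corank at most $1$ would give $|\ind_{\RR}F|\leq 1$. In corank $3$, after eliminating variables, the three quadratic parts would have no common zero other than $0$. The real index would then be the degree of an even map $S^2\to S^2$, which is $0$. So $F$ reduces to a plane germ $(p,q)$ without linear part.

As $8<9$, the quadratic parts of $p$ and $q$ do not both vanish. No combination of them is definite, since the degree is not $0$. Suppose all combinations are degenerate. Then we may assume $p=x^2-\rho(y)$, with $\rho$ and $q$ of order at least $3$. Degree $\pm2$ forces $p=x^2-y^{2j}$ in suitable coordinates, with $j\geq 2$, and the signs of $q$ must alternate on the four half-branches. Write $q\equiv\alpha(y)+x\beta(y)$ modulo $p$, where $\ord\beta\geq 2$. Alternation means that $|\alpha|<|y^j\beta|$ for small $y\neq 0$ and that $\ord\beta$ is odd. So the complex index is at least $2(j+3)\geq 10$, a contradiction.

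We may thus assume that $p=0$ is a real node. Let $a,b$ be the orders of $q$ on its branches, so that $a+b=8$. The pair $\{a,b\}$ is determined by the Hilbert function of $Q_F$. Locally along a homotopy, the elimination and the node can be chosen continuously. Then $a$ and $b$ are upper semicontinuous with constant sum, hence constant. For the given germs the pair is $\{2,6\}$ and $\{4,4\}$.
\end{proof}

The germs in (ii) are the types $II_{2,6}$ and $II_{4,4}$ in Mather's classification \cite{ma}.

The powers can be collected in a single component, as is familiar for unimodular rows. Conjugating $(w_1,w_2)\mapsto(w_1^M,w_2)$ by rotations deforms it into $(w_1,w_2^M)$, and therefore $f^{[M]}\simeq(f_1,\dots,f_{n-1},f_n^{M^n})$. Applying Theorem \ref{main3} to $(f,z)$ gives a stable analogue of Brian\c{c}on's theorem in any number of variables. For every local complete intersection $\CC$-algebra $Q$ of finite length $\mu$ there is an $N$ such that $Q\otimes\CC[z]/(z^N)$ is joined to $\CC[z]/(z^{N\mu})$ through \emph{local} complete intersections of the same length.

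We have not decided whether Theorem \ref{main3}(i) holds with $M=1$ when $V$ is smooth and $n\geq 3$. We also do not know whether the hypothesis $X,X'\in\mm\Theta$ can be dropped when $V$ is singular.

\subsection{Relations to results of Klehn, Cazanave and Morel}
Let $\{f_1=\dots=f_{n-1}=0\}\subset\CC^n$ be a curve with isolated singularity, and let $H$ be the vector field given by the maximal minors of the Jacobian matrix. A good vector field in the sense of \cite{kl} extends to a field which annihilates all $f_i$. Since the minors have no common factor, this extension has the form $\gamma H$. If $\gamma(0)=0$, the algebra used in \cite{kl} is $Q_{(f,\gamma)}$, and the two indices computed there are those of the finite germ $(f,\gamma)$. By Theorem \ref{main3} they are complete invariants, provided that the curve may vary and that $\gamma$ is replaced by a suitable odd power.

Cazanave \cite{ca} classified rational functions of one variable up to algebraic homotopy by means of their B\'ezout forms. There the zeros are free to split and to move. Segal's treatment of such zeros as particles \cite{se} and the Pontryagin-Thom proof of Hopf's theorem are the models for our use of configurations. In several variables, Kass and Wickelgren \cite{kw} identified the Eisenbud-Levine form with the local version of Morel's degree \cite{mo}. That degree classifies maps in the motivic homotopy category, but does not produce families of germs. Brazelton and Hornslien \cite{bh} showed that Cazanave's monoid of naive homotopy classes has no analogue for punctured affine space. Theorem \ref{main3} shows that over $\RR$ and $\CC$ equality of the forms does lead to families of germs with a single zero, once one passes to powers.

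\begin{thebibliography}{99}
\bibitem{asv} M. Aguilar, J. Seade, A. Verjovsky, \emph{Indices of vector fields and topological invariants of real analytic singularities}, J. Reine Angew. Math. 504 (1998).
\bibitem{agv} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, \emph{Singularities of differentiable maps I}, Birkh\"auser, 1985.
\bibitem{beg} H.-Chr. Graf von Bothmer, W. Ebeling, X. G\'omez-Mont, \emph{An algebraic formula for the index of a vector field on an isolated complete intersection singularity}, Ann. Inst. Fourier 58 (2008).
\bibitem{bss} J.-P. Brasselet, J. Seade, T. Suwa, \emph{Vector fields on singular varieties}, Lecture Notes in Math. 1987, Springer, 2009.
\bibitem{bh} T. Brazelton, W. Hornslien, \emph{There is no Cazanave's Theorem for punctured affine space}, arXiv:2410.02668.
\bibitem{br} J. Brian\c{c}on, \emph{Description de $\mathrm{Hilb}^n\,\CC\{x,y\}$}, Invent. Math. 41 (1977).
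\bibitem{ca} C. Cazanave, \emph{Algebraic homotopy classes of rational functions}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).
\bibitem{do} A. Dold, \emph{Fixed point index and fixed point theorem for Euclidean neighborhood retracts}, Topology 4 (1965).
\bibitem{el} D. Eisenbud, H. Levine, \emph{An algebraic formula for the degree of a $C^\infty$ map germ}, Ann. of Math. 106 (1977).
\bibitem{gm} X. G\'omez-Mont, P. Marde\v{s}i\'c, \emph{The index of a vector field tangent to a hypersurface and the signature of the relative Jacobian determinant}, Ann. Inst. Fourier 47 (1997).
\bibitem{gsv} X. G\'omez-Mont, J. Seade, A. Verjovsky, \emph{The index of a holomorphic flow with an isolated singularity}, Math. Ann. 291 (1991).
\bibitem{gr} M. Granger, \emph{G\'eom\'etrie des sch\'emas de Hilbert ponctuels}, M\'em. Soc. Math. France 8 (1983).
\bibitem{he} A. Hennings, \emph{The index of a real vector field at an isolated complete intersection singularity}, arXiv:2508.19718.
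\bibitem{ho} H. Hopf, \emph{Abbildungsklassen $n$-dimensionaler Mannigfaltigkeiten}, Math. Ann. 96 (1927).
\bibitem{kw} J. L. Kass, K. Wickelgren, \emph{The class of Eisenbud-Khimshiashvili-Levine is the local $\mathbf{A}^1$-Brouwer degree}, Duke Math. J. 168 (2019).
\bibitem{kh} G. N. Khimshiashvili, \emph{On the local degree of a smooth map}, Soobshch. Akad. Nauk Gruz. SSR 85 (1977).
\bibitem{kl} O. Klehn, \emph{Real and complex indices of vector fields on complete intersection curves with isolated singularity}, Compos. Math. 141 (2005).
\bibitem{ma} J. N. Mather, \emph{Stability of $C^\infty$ mappings VI: The nice dimensions}, in Lecture Notes in Math. 192, Springer, 1971.
\bibitem{mo} F. Morel, \emph{$\mathbb{A}^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.
\bibitem{se} G. Segal, \emph{The topology of spaces of rational functions}, Acta Math. 143 (1979).
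\end{thebibliography}

\end{document}
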